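\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}{\operatorname{wt}}

\title{Decision problems in finitely generated diagram groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Guba and Sapir solved the conjugacy problem in the diagram groups of finite semigroup presentations with solvable word problem. We show that this hypothesis cannot be replaced with finite generation of the group: there is a finitely generated diagram group whose conjugacy problem is unsolvable. Our example has a three-dimensional Squier complex, and its cohomological dimension is two, the least possible value. We also prove that the isomorphism problem is unsolvable among finitely generated diagram groups, even when generators are part of the input and one of the two groups is a fixed group of type $F_\infty$. Similarly, no algorithm recognises which finitely generated diagram groups are finitely presented. All these results come from a Squier complex in which the intersection of two hyperplanes records the word problem of a prescribed presentation.
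\end{abstract}

\tableofcontents

\section{Introduction}

When the groups of some class are described by finite combinatorial data, one would like to know which of Dehn's three problems can be solved from these data. The answer may be negative even for close relatives of free groups. For instance, the word problem is easy in $\mathbb{F}_2\times\mathbb{F}_2$, but Miller proved that the conjugacy and isomorphism problems are unsolvable for its finitely generated subgroups \cite{Mil71}. Here we consider the \emph{diagram groups} of Guba and Sapir \cite{GS97}, a class which contains free groups, $\mathbb{Z}\wr\mathbb{Z}$ and Thompson's group $F$.

These groups are defined as follows. A semigroup presentation $\cP$ determines a cube complex $S(\cP)$, its \emph{Squier complex}. The vertices are words, the edges are applications of a relation, and the cubes are simultaneous applications of relations to disjoint subwords. The diagram group $D(\cP,w)$ is the fundamental group of the component $S(\cP,w)$ containing a given word $w$.

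The word problem is solvable in every finitely generated diagram group, whatever the presentation. The conjugacy problem is solvable provided that $\cP$ is finite and has solvable word problem \cite[\S 15]{GS97}. Some assumption is needed: Golan and Sapir found a subgroup of $F$ which is a diagram group and has unsolvable conjugacy problem \cite{GoS}. However, their group is given by a membership test, and not by finitely many generators. Miller's examples are finitely generated and lie inside a diagram group, but a subgroup of a diagram group need not be a diagram group \cite{GS99}. Thus, to our knowledge, the following question has remained open.

\begin{question}
Is the conjugacy problem solvable in every finitely generated diagram group?
\end{question}

Our first result gives a negative answer.

\begin{thm}\label{mainconj}
There exist a finite semigroup presentation $\cP$ and a word $w$ such that
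\begin{itemize}
\item[$(i)$] $D(\cP,w)$ is finitely generated;
\item[$(ii)$] $S(\cP,w)$ has dimension three, and $D(\cP,w)$ has cohomological dimension two;
\item[$(iii)$] some conjugacy class of $D(\cP,w)$ is not recursive. In particular, the conjugacy problem is unsolvable in $D(\cP,w)$.
\end{itemize}
\end{thm}

The cohomological dimension cannot be lowered, since groups of cohomological dimension one are free. Because $(iii)$ is a property of the group, it also restricts all the other presentations which define this group.

\begin{cor}
Some finitely generated diagram group is not the diagram group of any finite semigroup presentation with solvable word problem. In particular, it is not the diagram group of any finite complete rewriting system.
\end{cor}

\textbf{Proof.} Otherwise, the algorithm of Guba and Sapir would solve the conjugacy problem in the group of Theorem \ref{mainconj}. $\square$

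Next we turn to the isomorphism problem, which is raised for diagram groups in \cite[Section 6]{Gen25}. We take the input in a generous form: a finitely generated diagram group is \emph{given} by a finite presentation $\cP$, a word $w$, and finitely many loops generating $D(\cP,w)$. With such an input triviality is decidable, since it suffices to solve the word problem for each generator. Moreover, Golan recently showed that finite presentability is decidable for the diagram groups which arise as finitely generated closed subgroups of $F$ with finitely many orbits of dyadic rationals \cite[Theorems A and B]{Gol26}.

\begin{question}
Can one decide whether two given finitely generated diagram groups are isomorphic? Can one decide whether one of them is finitely presented?
\end{question}

\begin{thm}\label{mainiso}
There exist a diagram group $G_\ast$ of type $F_\infty$, a non-recursive set $K\subset\mathbb{N}$, and a computable sequence $(G_n)$ of finitely generated diagram groups, given as above, such that
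\begin{itemize}
\item[$\bullet$] if $n\in K$, then $G_n$ is isomorphic to $G_\ast$;
\item[$\bullet$] if $n\notin K$, then $H_2(G_n,\mathbb{Z})$ has infinite rank.
\end{itemize}
\end{thm}

\begin{cor}
No algorithm decides whether a given finitely generated diagram group is isomorphic to $G_\ast$. The same holds for being finitely presented, and for being of type $FP_k$ for any fixed $2\leq k\leq\infty$.
\end{cor}

\textbf{Proof.} Each of these properties holds for $G_\ast$ and forces $H_2$ to be finitely generated. So it holds for $G_n$ if and only if $n\in K$. $\square$

Both theorems come from a single construction. A hyperplane of a Squier complex is determined by a relation together with the classes of the words lying on its left and on its right \cite[Section 3]{Gen15}. We place the words of an arbitrary presentation between two letters which can absorb everything next to them. Then there are only finitely many left and right contexts, and the diagram group is finitely generated. Nevertheless, two crossing hyperplanes still remember the class of the word lying \emph{between} them, and this class can be read from conjugacy classes and from $H_2$. Absorbing letters already appear in the presentations used by Guba and Sapir for $\mathbb{Z}\wr\mathbb{Z}$ and $\mathbb{Z}\bullet\mathbb{Z}$ \cite[\S 8]{GS97}. The resulting groups may be thought of as analogues of the fibre products used by Miller.

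Section 2 contains the background on Squier complexes. In Section 3, we describe the construction, prove finite generation, and study conjugacy classes and homology. In Section 4, we compute the cohomological dimension. Theorems \ref{mainconj} and \ref{mainiso} are proved in Section 5, and Section 6 lists a few questions.

\section{Preliminaries}

\textbf{2.1. Diagram groups.} A \emph{semigroup presentation} $\cP=\langle\Sigma\mid\cR\rangle$ consists of an alphabet $\Sigma$ and a set $\cR$ of relations $u\to v$, where $u$ and $v$ are distinct nonempty words. We assume that $\cR$ never contains both $u\to v$ and $v\to u$. The arrows only serve to orient edges, and \emph{equality modulo $\cP$} refers to the congruence generated by $\cR$.

The vertices of $S(\cP)$ are the words over $\Sigma$; the empty word is an isolated vertex. For all words $a,b$ and every relation $u\to v$, there is an edge $(a,u\to v,b)$, oriented from $aub$ to $avb$ and \emph{labelled} by $u\to v$. More generally, each expression
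\[
(a_0,\,u_1\to v_1,\,a_1,\ \ldots,\ u_n\to v_n,\,a_n)
\]
defines an $n$-cube, whose faces are obtained by replacing some $u_i\to v_i$ with $u_i$ or with $v_i$. We omit empty words from this notation. We define $D(\cP,w)=\pi_1(S(\cP,w),w)$; this agrees with the definition by diagrams \cite[Theorem 6.1]{GS97}.

\begin{thm}[{\cite[Theorem 3.13]{Far03}}]
The universal cover of $S(\cP,w)$ is a CAT(0) cube complex. In particular, $S(\cP,w)$ is aspherical.
\end{thm}

Concatenation of words defines cubical maps
\[
S(\cP,x_1)\times\cdots\times S(\cP,x_k)\to S(\cP,x_1\cdots x_k).
\]
If $\gamma$ is an edge path and $a,b$ are words, we write $a\gamma b$ for the corresponding translate of $\gamma$. Composition of paths is denoted by a dot. If $\gamma$ goes from $x$ to $x'$ and $\delta$ goes from $y$ to $y'$, then the grid $\gamma\times\delta$ gives a homotopy relative to the endpoints
\begin{equation}\label{interchange}
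(\gamma y)\cdot(x'\delta)\ \simeq\ (x\delta)\cdot(\gamma y').
\end{equation}

\textbf{2.2. Hyperplanes.} Let $X$ be the universal cover of $S(\cP,w)$, with the labels and orientations lifted from $S(\cP,w)$. Recall from \cite{Sag95} that every hyperplane of $X$ is convex, does not cross itself, and bounds two halfspaces. An edge path is a geodesic if and only if it crosses no hyperplane twice, and the combinatorial distance $d$ between two vertices counts the hyperplanes separating them.

Opposite sides of a square have the same label and the same orientation. Consequently, each hyperplane of $X$ has a well-defined label, and all the edges dual to it point into the same halfspace. For the same reason, counting labels with signs defines a homomorphism $D(\cP,w)\to\mathbb{Z}^{\cR}$.

\begin{lemma}\label{positive}
A path of $X$ which follows the orientation of each of its edges is a geodesic.
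\end{lemma}

\textbf{Proof.} Two consecutive crossings of a hyperplane take place in opposite directions, so one of them goes against the orientation. $\square$

\begin{lemma}\label{gallery}
Let $J,H$ be distinct hyperplanes of $X$, and let $C,C'$ be squares crossed by both. Then there are squares $C=C_0,\ldots,C_k=C'$ such that $C_{i-1}$ and $C_i$ are opposite faces of a $3$-cube for every $i$.
\end{lemma}

\textbf{Proof.} The intersection $J\cap H$ is convex, hence connected. It is a cube complex with one $n$-cube for each $(n+2)$-cube of $X$ crossed by $J$ and $H$. Take a path in its $1$-skeleton from the centre of $C$ to the centre of $C'$. $\square$

\textbf{2.3. Changing relations.} The next lemma is one of the moves of \cite[Theorem 4.1]{GS06}. We include its short proof.

\begin{lemma}\label{slide}
Let $\cP=\langle\Sigma\mid\cR_0\sqcup\cR_1\rangle$ and $\cP'=\langle\Sigma\mid\cR_0\sqcup\cR_1'\rangle$. Suppose that there is a bijection $(u\to v)\mapsto(u'\to v')$ from $\cR_1$ to $\cR_1'$ such that $u=u'$ and $v=v'$ modulo $\langle\Sigma\mid\cR_0\rangle$. Then $D(\cP,w)\cong D(\cP',w)$ for every $w$.
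\end{lemma}

\textbf{Proof.} For each relation $u\to v$ of $\cR_1$, choose paths $\delta$ from $u$ to $u'$ and $\varepsilon$ from $v$ to $v'$ with labels in $\cR_0$. Map the $1$-skeleton of $S(\cP)$ to $S(\cP')$ by fixing the vertices and the edges labelled in $\cR_0$, and by sending
\[
(a,u\to v,b)\ \longmapsto\ (a\delta b)\cdot(a,u'\to v',b)\cdot(a\varepsilon b)^{-1}.
\]
By \eqref{interchange}, the boundary of each square has null-homotopic image, so we get a homomorphism $D(\cP,w)\to D(\cP',w)$. The paths $\delta^{-1}$ and $\varepsilon^{-1}$ define a map in the other direction. Both compositions fix every edge up to backtracking. $\square$

\section{Presentations with absorbing ends}

\subsection{The construction}

\begin{definition}
A \emph{machine} is a finite semigroup presentation $\cM=\langle A\sqcup Q\mid\cR\rangle$ with $Q\neq\emptyset$, such that the two sides of each relation contain the same number of letters of $Q$, this number being $0$ or $1$. The machine is \emph{sequential} if this number is always $1$. A \emph{configuration} is a word over $A\sqcup Q$ containing exactly one letter of $Q$.
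\end{definition}

Fix a machine $\cM$. We add to its alphabet four \emph{left letters} $\ell,\ell',\ell'',\bar\ell$ and four \emph{right letters} $r,r',r'',\bar r$. The presentation $\cP(\cM)$ has the relations of $\cM$ together with the following ones, for all $a\in A$ and $q\in Q$:
\[
\begin{array}{lllll}
\text{left relations:} & \ell a\to\ell, & \bar\ell a\to\bar\ell, & \ell q\to\bar\ell, & \ell\to\ell',\ \ \ell'\to\ell'',\ \ \ell''\to\ell;\\[2pt]
\text{right relations:} & ar\to r, & a\bar r\to\bar r, & qr\to\bar r, & r\to r',\ \ r'\to r'',\ \ r''\to r.
\end{array}
\]
We take $o=\bar\ell r$ as a base word, and we set
\[
S=S(\cP(\cM),o),\qquad G(\cM)=D(\cP(\cM),o).
\]
The \emph{weight} $\wt(x)$ of a word $x$ is the number of its letters which belong to $Q\cup\{\bar\ell,\bar r\}$. Every relation preserves the weight.

\begin{lemma}\label{vertices}
The vertices of $S$ are the words $\lambda x\rho$ of weight one, where $\lambda$ is a left letter, $\rho$ is a right letter, and $x$ is a word over $A\sqcup Q$. Each cube of $S$ involves at most one left relation and at most one right relation. If $\cM$ is sequential and has at least one relation, then $\dim S=3$.
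\end{lemma}

\textbf{Proof.} This set of words contains $o$ and is stable under the relations. Starting from any of them, we can replace $\ell',\ell''$ with $\ell$ and $r',r''$ with $r$, and then absorb $x$ into the first letter. We reach $\bar\ell r$ or $\ell\bar r$, and these two words are both adjacent to $\ell qr$. This proves the first assertion.

A left relation always rewrites a subword containing the first letter, and a right relation a subword containing the last letter. If $\cM$ is sequential, each of its relations rewrites a subword containing the unique letter of $Q$. Since the subwords rewritten in a cube are disjoint, the second assertion follows, as well as $\dim S\leq3$ in the sequential case. In that case, any relation $u\to v$ of $\cM$ gives the $3$-cube $(\ell\to\ell',\,u\to v,\,r\to r')$. $\square$

\subsection{Finite generation}

Let $S_n$ be the subgraph of the $1$-skeleton of $S$ spanned by the words of length at most $n$. It is a finite graph. Let $m\geq2$ be the greatest length of a side of a relation of $\cP(\cM)$.

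\begin{prop}\label{fg}
Every loop of $S$ based at $o$ is homotopic to a loop of $S_{m+2}$, which can be found algorithmically. Consequently, $G(\cM)$ is finitely generated, a generating set can be computed from $\cM$, and every loop based at $o$ can be effectively rewritten as a word in these generators.
\end{prop}

\textbf{Proof.} Let $z$ be a vertex of length at least three. We define a path $L(z)$ starting at $z$. If the first letter of $z$ is $\ell'$ or $\ell''$, we first follow one edge to turn it into $\ell$. Then we apply the left relation which absorbs the second letter. Such a relation exists, because a vertex beginning with $\bar\ell$ contains no letter of $Q$. The path $L(z)$ involves only the first two letters of $z$, it never increases the length, and it ends at a word of length $|z|-1$. Symmetrically, we define a path $R(z)$ involving only the last two letters.

Fix $n\geq m+3$. We call a path \emph{low} if it is homotopic in $S$, relative to its endpoints, to a path of $S_{n-1}$. We make three observations.

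\begin{itemize}
\item[(a)] If $3\leq|z|\leq n-1$, then $L(z)$ and $R(z)$ are low.

\item[(b)] If $|z|=n$, then $L(z)^{-1}\cdot R(z)$ is low. Indeed, let $z_L$ and $z_R$ be the ends of $L(z)$ and $R(z)$. Since $n\geq4$, these two paths involve disjoint subwords of $z$. By \eqref{interchange},
\[
L(z)^{-1}\cdot R(z)\simeq R(z_L)\cdot L(z_R)^{-1},
\]
and the right-hand side lies in $S_{n-1}$.

\item[(c)] Let $e=(a,u\to v,b)$ be an edge of $S_n$ from $z$ to $z'$, with at least one endpoint of length $n$. Then $|z|,|z'|\geq3$, and $E(z)^{-1}\cdot e\cdot E(z')$ is low for some $E\in\{L,R\}$. Indeed, $|a|+|b|\geq n-m\geq3$, so $|a|\geq2$ or $|b|\geq2$. If $|a|\geq2$, then $L(z)$ and $L(z')$ both act inside $a$, and turn it into the same word $a'$ of length $|a|-1$. By \eqref{interchange}, $L(z)^{-1}\cdot e\cdot L(z')$ is homotopic to the edge $(a',u\to v,b)$ of $S_{n-1}$. If $|b|\geq2$, we argue in the same way with $R$.
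\end{itemize}

For a vertex $z$ of $S_n$, let $N(z)=L(z)$ if $|z|=n$, and let $N(z)$ be the constant path otherwise. We claim that $N(z)^{-1}\cdot e\cdot N(z')$ is low for every edge $e$ of $S_n$ from $z$ to $z'$. This is clear if $e$ lies in $S_{n-1}$. Otherwise, choose $E$ as in (c). Our path is homotopic to
\[
\big(N(z)^{-1}\cdot E(z)\big)\cdot\big(E(z)^{-1}\cdot e\cdot E(z')\big)\cdot\big(E(z')^{-1}\cdot N(z')\big).
\]
The middle factor is low by (c), and the two others are low by (a) and (b).

Since $N(o)$ is constant, a loop of $S_n$ based at $o$ is homotopic to a product of such paths and their inverses. So it is homotopic to a loop of $S_{n-1}$, and all the replacements above are explicit. The first assertion follows by descending induction on $n$. For the second one, choose a spanning tree in the component of $S_{m+2}$ containing $o$. $\square$

\subsection{The word between two hyperplanes}

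Let $\alpha$ denote the loop $\ell\to\ell'\to\ell''\to\ell$, and $\beta$ the loop $r\to r'\to r''\to r$. Each configuration $c$ defines a torus
\[
T_c=\alpha\times\{c\}\times\beta\subset S,
\]
made of nine squares, and a loop on this torus,
\[
\gamma_c=(\alpha cr)\cdot(\ell c\beta).
\]
Exactly one square of $T_c$ involves both $\ell\to\ell'$ and $r\to r'$, namely
\[
C_c=(\ell\to\ell',\,c,\,r\to r').
\]

\begin{lemma}\label{faces}
Suppose that $C_c$ is a face of a $3$-cube of $S$. Then the opposite face is $C_{c'}$ for some configuration $c'$ equal to $c$ modulo $\cM$, and none of the four other faces has this form.
\end{lemma}

\textbf{Proof.} The third relation of the cube is applied to a subword of $c$. Since $c$ contains no left or right letter, it is a relation of $\cM$. So the cube is $(\ell\to\ell',\,a,\,u\to v,\,b,\,r\to r')$ with $\{aub,avb\}=\{c,c'\}$. The four other faces involve $u\to v$. $\square$

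\begin{prop}\label{conj}
The loops $\gamma_c$ and $\gamma_{c'}$ are freely homotopic in $S$ if and only if $c=c'$ modulo $\cM$.
\end{prop}

\textbf{Proof.} If $\delta$ is a path from $c$ to $c'$ in $S(\cM)$, then the map $\alpha\times\delta\times\beta\to S$ provides a free homotopy.

Conversely, suppose that the two loops are freely homotopic, and lift a homotopy to the universal cover $X$. We obtain vertices $x$ above $\ell cr$ and $x'$ above $\ell c'r$, and a deck transformation $g$, such that the lift of $\gamma_c$ starting at $x$ ends at $gx$ and the lift of $\gamma_{c'}$ starting at $x'$ ends at $gx'$. Fix $n>2d(x,x')$. Let $\sigma$ be the lift of $\gamma_c^n$ from $x$ to $g^nx$, and let $\sigma'$ be the lift of $\gamma_{c'}^n$ from $x'$ to $g^nx'$.

By Lemma \ref{positive}, $\sigma$ and $\sigma'$ are geodesics. So $\sigma$ crosses $n$ distinct hyperplanes labelled $\ell\to\ell'$, and $n$ distinct hyperplanes labelled $r\to r'$. A hyperplane which crosses $\sigma$ but not $\sigma'$ must separate $x$ from $x'$, or $g^nx$ from $g^nx'$. There are at most $2d(x,x')<n$ such hyperplanes. Hence we can find a hyperplane $J$ labelled $\ell\to\ell'$ and a hyperplane $H$ labelled $r\to r'$, each of which crosses both $\sigma$ and $\sigma'$.

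Lift the covering $\mathbb{R}^2\to T_c$ to a cubical map $\Pi:\mathbb{R}^2\to X$ with $\Pi(0,0)=x$. The path $\sigma$ is the image of the staircase through the points
\[
(0,0),\ (3,0),\ (3,3),\ (6,3),\ \ldots,\ (3n,3n).
\]
Thus, for some $i$ and $j$, the hyperplane $J$ is dual to the image of $[3i,3i+1]\times\{3i\}$, and $H$ is dual to the image of $\{3j+3\}\times[3j,3j+1]$. Following the corresponding column and row of the plane, we see that both hyperplanes cross the square
\[
\Pi\big([3i,3i+1]\times[3j,3j+1]\big),
\]
which is a lift of $C_c$. The same argument, applied to $\sigma'$, shows that $J$ and $H$ both cross a lift of $C_{c'}$.

By Lemma \ref{gallery}, these two lifts are joined by a sequence of squares in which consecutive terms are opposite faces of a $3$-cube. Project this sequence to $S$ and apply Lemma \ref{faces} at each step. We conclude that $c=c'$ modulo $\cM$. $\square$

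\begin{prop}\label{homology}
If the configurations fall into infinitely many classes modulo $\cM$, then $H_2(G(\cM),\mathbb{Z})$ has infinite rank.
\end{prop}

\textbf{Proof.} Orient each square $C_c$ and each torus $T_c$ as a product, with the left factor first. Given a class $\kappa$ of configurations, let $\omega_\kappa$ be the cellular $2$-cochain equal to $1$ on the squares $C_c$ with $c\in\kappa$, and to $0$ on all the other squares. Opposite faces of a $3$-cube appear with opposite signs in its boundary, so $\omega_\kappa$ is a cocycle by Lemma \ref{faces}. Its value on $T_c$ is $1$ if $c\in\kappa$ and $0$ otherwise.

Therefore, tori associated to pairwise inequivalent configurations are linearly independent in $H_2(S,\mathbb{Z})$. This group is $H_2(G(\cM),\mathbb{Z})$, because $S$ is aspherical. $\square$

\section{Cutting the complex at both ends}

Suppose now that $\cM$ is sequential. The configurations span a union of components of $S(\cM)$ which contains no square. We call it the \emph{configuration graph} $\Gamma(\cM)$.

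\begin{prop}\label{dimension}
If $\cM$ is sequential and $\Gamma(\cM)$ is a forest, then $G(\cM)$ has cohomological dimension two.
\end{prop}

The proof decomposes a Squier complex as a graph of spaces by cutting along the hyperplanes at one of its ends, as in \cite[Section 5]{Gen15}. We do this once at each end, and we use the following standard observation.

\begin{lemma}\label{cylinder}
Let $W$ be obtained from a CW-complex $V$ by attaching $E\times[0,1]$ along a cellular map $E\times\{0,1\}\to V$. If $V$ and $E$ are homotopy equivalent to complexes of dimension at most $k$, then $W$ is homotopy equivalent to a complex of dimension at most $k+1$.
\end{lemma}

\textbf{Proof.} The homotopy type of $W$ does not change when $V$ and $E$ are replaced with homotopy equivalent complexes, and the attaching map with a cellular map in the corresponding homotopy class. $\square$

\textbf{Proof of Proposition \ref{dimension}.} For $i\in\{0,1\}$, we consider two subcomplexes of $S(\cP(\cM))$:
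\begin{itemize}
\item[$\bullet$] $Z_i$ is spanned by the words of weight $i$ over $A\sqcup Q$;
\item[$\bullet$] $Y_i$ is spanned by the words $x\rho$ of weight $i$, where $x$ is a word over $A\sqcup Q$ and $\rho$ is a right letter.
\end{itemize}
We also set $Z_{-1}=\emptyset$. The complex $Z_0$ is discrete, and $Z_1=\Gamma(\cM)$ is a forest. So each $Z_i$ is homotopy equivalent to a discrete set.

The cubes of $Y_i$ which involve no right relation form the disjoint union of the complexes $Z_{i-\wt(\rho)}\,\rho$, where $\rho$ ranges over the right letters. Every other cube involves exactly one right relation $u\to v$. The cubes associated to $u\to v$ form a cylinder $Z_{i-\wt(u)}\times[0,1]$, attached by the maps $x\mapsto xu$ and $x\mapsto xv$. By Lemma \ref{cylinder}, $Y_i$ is homotopy equivalent to a graph.

Similarly, $S$ is obtained from the disjoint union of the complexes $\lambda\,Y_{1-\wt(\lambda)}$, where $\lambda$ ranges over the left letters, by attaching one cylinder $[0,1]\times Y_{1-\wt(u)}$ for each left relation $u\to v$. By Lemma \ref{cylinder} again, $S$ is homotopy equivalent to a $2$-complex. As $S$ is aspherical, the cohomological dimension of $G(\cM)$ is at most two.

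Finally, for any configuration $c$, the loops $\alpha cr$ and $\ell c\beta$ commute in $\pi_1(S,\ell cr)$. Their images under the homomorphism counting labels are linearly independent. Hence $G(\cM)$ contains $\mathbb{Z}^2$, and its cohomological dimension is exactly two. $\square$

\section{Application: unsolvable problems}

\subsection{The conjugacy problem}

We need a sequential machine whose configuration graph is a forest and has a non-recursive component. We use Post's encoding of Turing machines \cite{Pos47}. It has to be modified so that no configuration at all, meaningful or not, lies on a cycle. For this purpose, each step of the computation leaves a dummy symbol $\#$ on the tape.

Fix a deterministic Turing machine $\mathbf{T}$ whose halting set is not recursive. Let $B$ be its tape alphabet, with blank symbol $\flat$, let $\Theta$ be its set of states, and let $p_0$ be its initial state. Its program is a partial map
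\[
\tau:\Theta\times B\to\Theta\times B\times\{\text{left},\text{right}\},
\]
and it halts when $\tau$ is undefined. Set
\[
A=B\sqcup\{\triangleleft,\triangleright,\#\},\qquad Q=\{p^+,p^-\mid p\in\Theta\}\sqcup\{h,f\}.
\]
For $p\in\Theta$ and $b\in B$, define the word
\[
[p,b]=\begin{cases}
\#\,b_1\,p_1^+ & \text{if }\tau(p,b)=(p_1,b_1,\text{right}),\\
p_1^-\,b_1\,\# & \text{if }\tau(p,b)=(p_1,b_1,\text{left}),\\
h & \text{if }\tau(p,b)\text{ is undefined.}
\end{cases}
\]
Let $\cM_{\mathbf{T}}$ be the sequential machine with the following relations, where $p\in\Theta$, $b\in B$ and $s\in B\cup\{\#\}$:
\[
\begin{array}{llll}
\text{(I)} & p^+b\to[p,b], & b\,p^-\to[p,b]; &\\[2pt]
\text{(II)} & p^+\#\to\#\,p^+, & \#\,p^-\to p^-\#; &\\[2pt]
\text{(III)} & p^+{\triangleright}\to p^+\flat\,{\triangleright}, & {\triangleleft}\,p^-\to{\triangleleft}\,\flat\,p^-; &\\[2pt]
\text{(IV)} & hs\to h, & h\,{\triangleright}\to f\,{\triangleright}, & sf\to f.
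\end{array}
\]
For an input $x\in B^\ast$, set $c_x={\triangleleft}\,p_0^+x\,{\triangleright}$. Also set $c_\ast={\triangleleft}\,f\,{\triangleright}$.

\begin{lemma}\label{turing}
The graph $\Gamma(\cM_{\mathbf{T}})$ is a forest. Moreover, $c_x=c_\ast$ modulo $\cM_{\mathbf{T}}$ if and only if $\mathbf{T}$ halts on $x$.
\end{lemma}

\textbf{Proof.} The letters $p^+$ and $h$ are rewritten together with their right neighbour, and the letters $p^-$ and $f$ together with their left neighbour. In each case, the neighbour determines the relation. So every configuration has at most one outgoing edge. An embedded cycle has as many edges as vertices, so each of its vertices is the origin of exactly one of its edges. Thus any embedded cycle is coherently oriented.

Along an oriented path, the letter of $Q$ may pass from some $p^\pm$ to $h$, and from $h$ to $f$, but never in the other direction. So, along an oriented cycle, this letter is constantly $h$, or constantly $f$, or always of the form $p^\pm$. In the first two cases, every edge decreases the length, which is impossible. In the third case, the relations (I) and (III) increase the length and the relations (II) preserve it, so only the relations (II) occur. But these keep the letter of $Q$ unchanged and move it in a fixed direction, which is again impossible. Hence $\Gamma(\cM_{\mathbf{T}})$ is a forest.

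Each configuration is the origin of a unique maximal oriented path, and $c_\ast$ has no outgoing edge. Therefore, the set of configurations whose path ends at $c_\ast$ is stable under crossing an edge in either direction. It follows that this set is exactly the component of $c_\ast$.

It remains to follow the path starting at $c_x$. Ignoring the symbols $\#$, read the letters of $B$ between $\triangleleft$ and $\triangleright$ as the content of the tape. The letter $p^+$ (resp.\ $p^-$) means that the state is $p$ and that the scanned cell is the nearest one on the right (resp.\ left). The relations (II) move this letter next to the scanned cell, the relations (III) create this cell if necessary, and the relations (I) perform one step of $\mathbf{T}$. If $\mathbf{T}$ does not halt on $x$, the path is infinite. If it halts, the letter $h$ appears, the relations (IV) erase the tape, and the path ends at $c_\ast$. $\square$

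\textbf{Proof of Theorem \ref{mainconj}.} Take $\cP=\cP(\cM_{\mathbf{T}})$ and $w=o$. Assertion $(i)$ is given by Proposition \ref{fg}. Assertion $(ii)$ follows from Lemma \ref{vertices}, Lemma \ref{turing} and Proposition \ref{dimension}.

For a configuration $c$, let $\eta_c$ be the path from $\ell cr$ to $o$ which absorbs $c$ into the first letter. Let $g_c\in D(\cP,o)$ be the class of the loop $\eta_c^{-1}\cdot\gamma_c\cdot\eta_c$. By Proposition \ref{fg}, a word representing $g_c$ in a fixed finite generating set can be computed from $c$. By Proposition \ref{conj} and Lemma \ref{turing}, $g_{c_x}$ is conjugate to $g_{c_\ast}$ if and only if $\mathbf{T}$ halts on $x$. So the conjugacy class of $g_{c_\ast}$ is not recursive. $\square$

\begin{remark}
This group is not finitely presented. Indeed, equality modulo $\cM_{\mathbf{T}}$ is a recursively enumerable relation on configurations, and it would be recursive if it had finitely many classes. So Proposition \ref{homology} applies.
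\end{remark}

\subsection{The isomorphism problem}

We use the Adian--Rabin theorem in the following form. It is obtained by applying \cite[Lemma 3.6]{Mil92} to all the words of a finitely presented group with unsolvable word problem.

\begin{thm}\label{AR}
There is a computable sequence of group presentations
\[
\Lambda_n=\langle x_1,\ldots,x_p\mid y_{n,1},\ldots,y_{n,s}\rangle,
\]
with $p$ and $s$ independent of $n$, such that each $\Lambda_n$ is either trivial or infinite, and such that the set $K=\{n\mid\Lambda_n\text{ is trivial}\}$ is not recursive.
\end{thm}

\textbf{Proof of Theorem \ref{mainiso}.} We may assume that the words $y_{n,j}$ are nonempty. Let $A$ consist of the $2p$ letters $x_i^{\pm1}$ and of one more letter $z$, and let $Q=\{q\}$. Let $\cR_n$ be the set of relations
\[
za\to a,\qquad az\to a,\qquad aa^{-1}\to z,\qquad y_{n,j}z^j\to z,
\]
where $a\in A\setminus\{z\}$ and $1\leq j\leq s$. These relations are pairwise distinct, so their number $t$ does not depend on $n$. They imply $zz=zaa^{-1}=aa^{-1}=z$. Hence the semigroup $\langle A\mid\cR_n\rangle$ is the group $\Lambda_n$, with identity $z$.

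For $k\geq1$, let $\mathcal{Z}_k=\{z^{j+2}\to z\mid1\leq j\leq k\}$. All these relations hold in $\Lambda_n$. Let
\[
\mathcal{T}=\{zz\to z\}\cup\{a\to z\mid a\in A\setminus\{z\}\}.
\]
This set has $|A|$ elements, and the semigroup $\langle A\mid\mathcal{T}\rangle$ is trivial. Now define the machines
\[
\cM_n=\langle A\sqcup Q\mid\cR_n\sqcup\mathcal{Z}_{|A|}\rangle,\qquad
\cM_\ast=\langle A\sqcup Q\mid\mathcal{T}\sqcup\mathcal{Z}_t\rangle,
\]
and set $G_n=G(\cM_n)$ and $G_\ast=G(\cM_\ast)$. By Proposition \ref{fg}, a finite generating set of $G_n$ can be computed from $n$.

Suppose that $n\notin K$. For nonempty words $x,x'$ over $A$, the configurations $xq$ and $x'q$ are equal modulo $\cM_n$ only if $x=x'$ in $\Lambda_n$. Since $\Lambda_n$ is infinite, Proposition \ref{homology} shows that $H_2(G_n,\mathbb{Z})$ has infinite rank.

Suppose that $n\in K$. Then all nonempty words over $A$ are equal modulo $\cR_n$. By Lemma \ref{slide}, we can replace $\mathcal{Z}_{|A|}$ with $\mathcal{T}$ in $\cP(\cM_n)$ without changing the diagram group. All nonempty words over $A$ are also equal modulo $\mathcal{T}$. So, by the same lemma, we can next replace $\cR_n$ with $\mathcal{Z}_t$. The resulting presentation is $\cP(\cM_\ast)$, hence $G_n\cong G_\ast$.

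It remains to show that $G_\ast$ is of type $F_\infty$. According to \cite[Theorem 9.3]{GS06}, this holds for every diagram group over a finite directed $2$-complex with finitely many homotopy classes of directed paths. Consider the directed graph with vertices $v_0,v_1,v_2,v_3$ and with the following labelled edges:
\begin{itemize}
\item[$\bullet$] $\ell,\ell',\ell''$ from $v_0$ to $v_1$, and $\bar\ell$ from $v_0$ to $v_2$;
\item[$\bullet$] $q$ from $v_1$ to $v_2$, and, for each $a\in A$, one loop $a$ at $v_1$ and one loop $a$ at $v_2$;
\item[$\bullet$] $r,r',r''$ from $v_2$ to $v_3$, and $\bar r$ from $v_1$ to $v_3$.
\end{itemize}
Attach a $2$-cell for each way of reading the two sides of a relation of $\cP(\cM_\ast)$ along two paths with the same endpoints. By Lemma \ref{vertices}, the directed paths from $v_0$ to $v_3$ correspond bijectively to the vertices of $S(\cP(\cM_\ast),o)$, and applications of $2$-cells correspond to applications of relations. So $G_\ast$ is a diagram group over this finite directed $2$-complex.

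Using the cells given by $\mathcal{T}$, any nonempty succession of loops at $v_1$ or at $v_2$ can be replaced with the single loop $z$. Thus every directed path is homotopic to one of length at most five, and the theorem of Guba and Sapir applies. $\square$

\section{Some open questions}

The Squier complex of Theorem \ref{mainconj} has one direction for each end of the word, and a third direction for the machine running between them. It is natural to ask whether all three are needed.

\begin{question}
Suppose that $D(\cP,w)$ is finitely generated and that $\dim S(\cP,w)=2$. Is the conjugacy problem solvable in $D(\cP,w)$?
\end{question}

Miller's examples are residually finite, and we have not determined whether this is the case for ours.

\begin{question}
Does there exist a finitely generated, residually finite diagram group with unsolvable conjugacy problem?
\end{question}

Finally, our construction uses a letter which can emit any one of several letters. This has no counterpart in the presentations describing closed subgroups of $F$, where each letter has at most one expansion. Our method therefore gives no information on the finitely generated version of the example of \cite{GoS}.

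\begin{question}
Does Thompson's group $F$ contain a finitely generated subgroup with unsolvable conjugacy problem? Is the isomorphism problem solvable among the finitely generated subgroups of $F$?
\end{question}

\end{document}
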